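\documentclass[a4paper, reqno, 10pt]{amsart}
\usepackage{amssymb}
\usepackage[centering]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Ho}{Ho}
\newcommand{\Mod}{\text{\rm -Mod}}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\Epi}{\mathrm{Epi}}
\newcommand{\col}[2]{\left(\begin{smallmatrix}#1\\ #2\end{smallmatrix}\right)}
\newcommand{\lp}{{}^\perp}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}\newcommand{\cI}{\mathcal I}\newcommand{\cM}{\mathcal M}
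\newcommand{\cP}{\mathcal P}\newcommand{\cS}{\mathcal S}\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}\newcommand{\cW}{\mathcal W}\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\rC}{\mathrm C}\newcommand{\rF}{\mathrm F}\newcommand{\rG}{\mathrm G}
\newcommand{\rH}{\mathrm H}\newcommand{\rK}{\mathrm K}\newcommand{\rR}{\mathrm R}
\newcommand{\rS}{\mathrm S}\newcommand{\rT}{\mathrm T}\newcommand{\rU}{\mathrm U}
\newcommand{\rZ}{\mathrm Z}

\begin{document}

\title[Cotorsion pairs on Morita rings from one lemma]
{Cotorsion pairs and model structures on Morita rings \\ from one adjunction lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhang, Cui and Rong showed that cotorsion pairs over rings $A$ and $B$ induce four
cotorsion pairs over a Morita ring
$\Lambda=\left(\begin{smallmatrix}A&N\\ M&B\end{smallmatrix}\right)$, compared them, and gave
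criteria for their heredity. We prove this theorem by showing that all four constructions are
instances of one lemma on adjoint functors. The lemma splits short exact sequences by means of
the unit and the counit, and needs no resolutions, no derived functors and no isomorphisms
between Ext groups. Their theorems on identifications, completeness and Hovey triples then have
short proofs as well. In particular, all their families of Hovey triples come from one
statement, which assumes neither heredity nor cofibrant generation.

\vskip5pt

Key words: Morita ring, cotorsion pair, adjoint functor, Hovey triple, homotopy category,
monomorphism category
\end{abstract}

\maketitle

\section{\bf Introduction}

Our aim is a short proof of the main theorem of P. Zhang, J. Cui and S. Rong [ZCR] on cotorsion
pairs over Morita rings.

\vskip5pt

A Morita ring $\Lambda=\left(\begin{smallmatrix}A&N\\ M&B\end{smallmatrix}\right)$ is built from
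rings $A$, $B$, bimodules ${}_BM_A$, ${}_AN_B$, and pairings $\phi\colon M\otimes_AN\to B$ and
$\psi\colon N\otimes_BM\to A$. We always take $\phi=0=\psi$. By E. L. Green [G], a
$\Lambda$-module is a quadruple $\col{L_1}{L_2}_{f,g}$, where $f\colon M\otimes_AL_1\to L_2$ and
$g\colon N\otimes_BL_2\to L_1$ satisfy $g(1\otimes f)=0=f(1\otimes g)$.

\vskip5pt

M. Hovey [H2] described abelian model structures in terms of cotorsion pairs, so one wants to lift
cotorsion pairs from $A$ and $B$ to $\Lambda$. For triangular matrix rings this was done by
R. M. Zhu, Y. Y. Peng and N. Q. Ding [ZPD], and for Morita rings in [ZCR]. The results of [ZCR]
have since been carried over to extensions of abelian categories by D. Hu [Hu], D. Liu and H. Gao
[LG], P. Chen, Y. Qin and J. Yang [CQY], and J. Ren, Z.-G. Wu and M. Zhu [RWZ].

\vskip5pt

The sections are:

\vskip5pt

1. \ Introduction

2. \ Preliminaries

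3. \ The four cotorsion pairs and their heredity

4. \ Identifications

5. \ Completeness

6. \ Abelian model structures

\subsection{The four cotorsion pairs and their heredity}
For $\cX\subseteq A\Mod$ and $\cY\subseteq B\Mod$, consider the classes of $\Lambda$-modules
$\col{L_1}{L_2}_{f,g}$ defined by the following conditions:
\begin{align*}
\col{\cX}{\cY}&: \quad L_1\in\cX,\ \ L_2\in\cY;\\
\Delta(\cX,\cY)&: \quad f \text{ and } g \text{ are monic},\ \ \Coker g\in\cX,\ \ \Coker f\in\cY;\\
\nabla(\cX,\cY)&: \quad \widetilde f \text{ and } \widetilde g \text{ are epic},\ \
\Ker\widetilde f\in\cX,\ \ \Ker\widetilde g\in\cY.
\end{align*}
Here $\widetilde f\colon L_1\to\Hom_B(M,L_2)$ and $\widetilde g\colon L_2\to\Hom_A(N,L_1)$ are the
transposes of $f$ and $g$. The main theorem is the following; it combines
[ZCR, Theorems 1.1, 1.2 and 3.5].

\begin{thm}\label{main} {\rm (Theorem \ref{four})} \
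Let $(\cU,\cX)$ be a cotorsion pair in $A\Mod$ and $(\cV,\cY)$ one in $B\Mod$.

\vskip3pt

$(1)$ \ If $\Tor^A_1(M,\cU)=0=\Tor^B_1(N,\cV)$, then $(\lp\col{\cX}{\cY},\col{\cX}{\cY})$ is a
cotorsion pair.

$(1')$ \ If $\Ext^1_A(N,\cX)=0=\Ext^1_B(M,\cY)$, then $(\col{\cU}{\cV},\col{\cU}{\cV}^\perp)$ is a
cotorsion pair.

$(2)$ \ If $M\otimes_AN=0=N\otimes_BM$, then $(\Delta(\cU,\cV),\Delta(\cU,\cV)^\perp)$ is a
cotorsion pair.

$(2')$ \ If $M\otimes_AN=0=N\otimes_BM$, then $(\lp\nabla(\cX,\cY),\nabla(\cX,\cY))$ is a
cotorsion pair.

\vskip3pt

\noindent Each of these is hereditary exactly when both given pairs are, provided that $M_A$, $N_B$
are flat in case $(2)$, and ${}_BM$, ${}_AN$ are projective in case $(2')$. The hypotheses of $(1)$
and $(2)$ together give $\Delta(\cU,\cV)^\perp\subseteq\col{\cX}{\cY}$, and those of $(1')$ and
$(2')$ give $\lp\nabla(\cX,\cY)\subseteq\col{\cU}{\cV}$.
\end{thm}

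In [ZCR], $\Lambda$ is an Artin algebra. We use this only in Theorem \ref{gor}.

\subsection{Earlier proofs}
The earlier proofs first compute Ext groups over $\Lambda$, and they treat $(1)$ and $(2)$ by
separate chains of lemmas. The proof in [ZCR, Lemmas 3.7--3.12] uses the structure of projective and
injective $\Lambda$-modules to obtain eight isomorphisms of $\Ext^1$ groups, and then tests $f$ and
$g$ against explicit extensions. Hu halves the number of cases by viewing $\Lambda\Mod$ as a trivial
extension in the sense of [FGR], and obtains two families of Ext isomorphisms from projective
resolutions [Hu, Lemmas 3.1--3.3]. In [CQY, Lemmas 3.1--3.3] the monicity of $f$ and $g$ is expressed
by a derived functor and detected by embedding into an injective object, while Hu's isomorphism is
retained. In [RWZ, Proposition 2.2] these facts come from a spectral sequence. (The last three papers
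work in more general settings.)

\vskip5pt

The theorem, however, only asks whether certain sequences split. Lemma \ref{key} writes down the
splittings as transposes, for an arbitrary adjoint pair. Applied to two adjoint pairs it gives $(1')$
and $(2)$, and duality gives $(1)$ and $(2')$. No Ext group is computed, and no $\Lambda$-module is
resolved. The whole proof is Subsections 3.2 and 3.3.

\vskip5pt

The ingredients have precedents. We follow [FGR] and [Hu] in using trivial extensions. Transposing
a lifting problem is the standard argument for Quillen adjunctions [H1, Lemma 1.3.4]. The transfer
of cotorsion pairs along adjoint functors, under exactness conditions like ours, appears in the work
of H. Holm and P. J{\o}rgensen [HJ]; see also [ECO]. The embedding argument in Lemma \ref{key} is
that of [ZCR, Lemma 3.11] and [CQY, Lemma 3.3]. Our contribution is the observation that, in this
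form, one lemma replaces both chains.

\subsection{Identifications and completeness}
To show that no work has been postponed, we also derive the other theorems stated in the
introduction of [ZCR]. Section 4 proves [ZCR, Theorems 1.3 and 1.4], in the sharper forms
[ZCR, Theorems 4.4 and 4.6]. Section 5 proves a completeness theorem which contains
[ZCR, Theorem 1.5]. We do not revisit the case-by-case comparisons of special cotorsion pairs and
Hovey triples in [ZCR, Section 6 and Subsection 7.5].

\subsection{Abelian model structures}
Write $\rT_A$, $\rT_B$ for the left adjoints, and $\rH_A$, $\rH_B$ for the right adjoints, of the
functors taking a $\Lambda$-module to $L_1$ and to $L_2$.

\begin{thm} {\rm (Theorem \ref{hovey})} \
Suppose $M\otimes_AN=0=N\otimes_BM$. Let $(\cU,\cX,\cW_1)$ and $(\cV,\cY,\cW_2)$ be arbitrary Hovey
triples in $A\Mod$ and $B\Mod$.

\vskip3pt

$(1)$ \ If $\Tor_1^A(M,\cU)=0=\Tor_1^B(N,\cV)$, $M\otimes_A\cU\subseteq\cY\cap\cW_2$ and
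$N\otimes_B\cV\subseteq\cX\cap\cW_1$, then
$(\rT_A(\cU)\oplus\rT_B(\cV),\ \col{\cX}{\cY},\ \col{\cW_1}{\cW_2})$ is a Hovey triple.

\vskip3pt

$(1')$ \ If $\Ext^1_A(N,\cX)=0=\Ext^1_B(M,\cY)$, $\Hom_B(M,\cY)\subseteq\cU\cap\cW_1$ and
$\Hom_A(N,\cX)\subseteq\cV\cap\cW_2$, then
$(\col{\cU}{\cV},\ \rH_A(\cX)\oplus\rH_B(\cY),\ \col{\cW_1}{\cW_2})$ is a Hovey triple.

\vskip3pt

\noindent The new triple is cofibrantly generated, or hereditary, whenever both given triples are.
In the hereditary case $\Ho(\Lambda)\simeq\Ho(A)\times\Ho(B)$.
\end{thm}

For cofibrantly generated triples this is [ZCR, Theorem 1.6]. Without that hypothesis it also
contains [ZCR, Theorems 1.7, 1.8 and Corollary 1.9]; see Corollary \ref{special}. For hereditary
triples, compare [Hu, Theorem 3.19].

\section{\bf Preliminaries}

\subsection{Cotorsion pairs}
We work in abelian categories with enough projectives and injectives. Classes of objects are closed
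under isomorphism, and $\perp$ refers to $\Ext^1$. A {\it cotorsion pair} is a pair $(\cC,\cD)$ with
$\cC=\lp\cD$ and $\cD=\cC^\perp$. For any class $\cS$, the class $\lp\cS$ is the left half of a
cotorsion pair, and $\cS^\perp$ is the right half of one. We use two standard criteria.

\vskip3pt

$\bullet$ \ $(\cC,\cD)$ is {\it hereditary} if and only if $\cC$ is closed under kernels of
epimorphisms, if and only if $\cD$ is closed under cokernels of monomorphisms ([GR, 1.2.10]).

$\bullet$ \ $(\cC,\cD)$ is {\it complete} if and only if every object is the quotient of an object
of $\cC$ by a subobject in $\cD$, if and only if the dual condition holds ([EJ, 7.1.7]).

\vskip3pt

For a left adjoint $\rS$, call an object $L$ {\it $\rS$-acyclic} if $\rS$ preserves every short
exact sequence which ends in $L$. For a right adjoint $\rR$, call $D$ {\it $\rR$-acyclic} if $\rR$
preserves every short exact sequence which begins with $D$.

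\subsection{Modules over Morita rings}
Put $\cA=A\Mod\times B\Mod$, and consider the adjoint pair $(\rF,\rG)$ of endofunctors
\[
\rF(X,Y)=(N\otimes_BY,\ M\otimes_AX),\qquad \rG(X,Y)=(\Hom_B(M,Y),\ \Hom_A(N,X)).
\]
Each of them maps either factor of $\cA$ into the other. Setting $\mu=(g,f)$ identifies
$\Lambda\Mod$ with the category $\cM$ of objects $L\in\cA$ equipped with a map
$\mu=\mu_L\colon\rF L\to L$ such that $\mu\circ\rF\mu=0$. Morphisms are the maps commuting with
$\mu$, and exactness is tested in $\cA$. Let $\widetilde\mu\colon L\to\rG L$ be the transpose of
$\mu$. The condition $M\otimes_AN=0=N\otimes_BM$ says that $\rF^2=0$, or equivalently $\rG^2=0$.

\subsection{Six functors}
Let $\rU\colon\cM\to\cA$ forget $\mu$, and let $\rZ\colon\cA\to\cM$ equip an object with $\mu=0$.
Both are exact, and there are adjunctions
\[
\rT\dashv\rU\dashv\rH,\qquad \rC\dashv\rZ\dashv\rK,\qquad\text{with}\quad
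\rU\rZ=\mathrm{Id}=\rC\rT .
\]
Here $\rC L=\Coker\mu$ and $\rK L=\Ker\widetilde\mu$, while $\rT X=X\oplus\rF X$ with
$\mu=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$, and $\rH X=X\oplus\rG X$ with
$\widetilde\mu=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. The transpose of
$a\colon X\to\rU L$ is $(a,\ \mu\circ\rF a)\colon\rT X\to L$. In the notation of the introduction,
$\rT(X,Y)=\rT_AX\oplus\rT_BY$ and $\rH(X,Y)=\rH_AX\oplus\rH_BY$. For $\cS\subseteq\cA$ put
\[
\Delta(\cS)=\{L\mid\mu\text{ is monic},\ \rC L\in\cS\},\qquad
\nabla(\cS)=\{L\mid\widetilde\mu\text{ is epic},\ \rK L\in\cS\}.
\]
For $\cS=\cX\times\cY$, the classes $\rU^{-1}(\cS)$, $\Delta(\cS)$, $\nabla(\cS)$ are those of
Subsection 1.1. Write $\Mon=\Delta(\cA)$ and $\Epi=\nabla(\cA)$.

\vskip5pt

Suppose $\rF^2=0$. Then $\rT X\in\Mon$ for all $X$. Also, an object $\rF X$ admits only the zero
structure map, so $\rT\rF X=\rZ\rF X$, and each $L\in\cM$ has an exact sequence
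\begin{equation}\label{std}
0\longrightarrow\rZ\rF\rU L\xrightarrow{\ \col{-\mu}{1}\ }\rT\rU L\xrightarrow{\ (1,\,\mu)\ }L
\longrightarrow0 .
\end{equation}

\subsection{Duality}
These definitions make sense for any product $\cA$ of two abelian categories with enough projectives
and injectives, and any adjoint pair $(\rF,\rG)$ interchanging the factors. Then $\cM$ is abelian
([FGR, Section 1]), with enough projectives $\rT P$ and enough injectives $\rH I$. Our arguments take
place in this setting, except where rings or modules are mentioned.

Transposition turns $\mu\circ\rF\mu=0$ into $\rG\widetilde\mu\circ\widetilde\mu=0$. Hence
$\cM^{\rm op}$ is the category attached to $\cA^{\rm op}$ and the adjoint pair
$(\rG^{\rm op},\rF^{\rm op})$. Passing to it fixes $\rU$ and $\rZ$, and interchanges
\[
\rF\leftrightarrow\rG,\qquad\rT\leftrightarrow\rH,\qquad\rC\leftrightarrow\rK,\qquad
\Delta\leftrightarrow\nabla,
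\]
as well as the two halves of every cotorsion pair. So each primed assertion below is the unprimed
one for $\cM^{\rm op}$, and only one of the two needs a proof.

\subsection{Hovey triples}
A class is {\it thick} if it is closed under summands and has the two-out-of-three property for
short exact sequences. A {\it Hovey triple} $(\cC,\cF,\cW)$ consists of classes such that $\cW$ is
thick and $(\cC\cap\cW,\cF)$, $(\cC,\cF\cap\cW)$ are complete cotorsion pairs. Its {\it core} is
$\omega=\cC\cap\cF\cap\cW$. It is {\it hereditary} if both pairs are, and {\it cofibrantly generated}
if both right halves have the form $\cS^\perp$ for a set $\cS$. Section 6 uses the following facts.

\vskip3pt

$\bullet$ \ For a hereditary Hovey triple, $\cC\cap\cF$ is a Frobenius category whose
projective-injective objects form $\omega$, and the homotopy category is triangle equivalent to
$(\cC\cap\cF)/\omega$ ([Gil2, 4.3]).

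$\bullet$ \ Complete hereditary cotorsion pairs $(\cC_1,\cD_1)$ and $(\cC_2,\cD_2)$ are the two pairs
of a Hovey triple if and only if they are {\it compatible}, that is, $\cC_1\subseteq\cC_2$ and
$\cC_1\cap\cD_1=\cC_2\cap\cD_2$. The triple is then unique ([Gil1, 1.1]); it is their
{\it Gillespie--Hovey triple}.

\subsection{Gorenstein rings}
Denote by $\cP$ and $\cI$ the projective and the injective objects; superscripts indicate bounds on
the projective or injective dimension. A noetherian ring $R$ is {\it Gorenstein} if it has finite
self-injective dimension on both sides. Its Gorenstein-projective and Gorenstein-injective modules
then form complete hereditary cotorsion pairs $({\rm GP}(R),{}_R\cP^{<\infty})$ and
$({}_R\cP^{<\infty},{\rm GI}(R))$ ([H2, Section 8]). This is used only in Theorem \ref{gor}.

\section{\bf The four cotorsion pairs and their heredity}

\subsection{The main theorem}
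In Sections 3--5, $(\cC,\cD)=(\cU\times\cV,\ \cX\times\cY)$ is the product of cotorsion pairs
$(\cU,\cX)$ and $(\cV,\cY)$ in the two factors of $\cA$. It is hereditary, or complete, exactly when
both factors are. Consider the mutually dual conditions
\[
{\rm(Tor)}\quad\text{all objects of $\cC$ are $\rF$-acyclic};\qquad\quad
{\rm(Ext)}\quad\text{all objects of $\cD$ are $\rG$-acyclic}.
\]
For modules, they restate the hypotheses of Theorem \ref{main}$(1)$ and $(1')$. Also, $\rF$ is exact
when $M_A$, $N_B$ are flat, and $\rG$ is exact when ${}_BM$, ${}_AN$ are projective. So Theorem
\ref{main} takes the following form.

\begin{thm}\label{four}
$(1)$ \ Under {\rm(Tor)}, $\rU^{-1}(\cD)$ is the right half of a cotorsion pair in $\cM$.

$(1')$ \ Under {\rm(Ext)}, $\rU^{-1}(\cC)$ is the left half of a cotorsion pair.

$(2)$ \ If $\rF^2=0$, then $\Delta(\cC)$ is the left half of a cotorsion pair.

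$(2')$ \ If $\rF^2=0$, then $\nabla(\cD)$ is the right half of a cotorsion pair.

\vskip3pt

\noindent Each pair is hereditary if and only if $(\cC,\cD)$ is, provided that $\rF$ is exact in
case $(2)$ and $\rG$ is exact in case $(2')$. If $\rF^2=0$, then {\rm(Tor)} implies
$\Delta(\cC)^\perp\subseteq\rU^{-1}(\cD)$, and {\rm(Ext)} implies
$\lp\nabla(\cD)\subseteq\rU^{-1}(\cC)$.
\end{thm}

\subsection{The key lemma}

\begin{lem}\label{key}
Let $\rS\colon\cM\to\cA$ be a functor between abelian categories with right adjoint $\rR$. Let $\cS$
be a class of $\rR$-acyclic objects such that every object of $\cA$ embeds into one in $\cS$. Then
\[
\lp\rR(\cS)=\{L\in\cM\mid L\text{ is $\rS$-acyclic and }\rS L\in\lp\cS\}.
\]
\end{lem}

\begin{proof}
Throughout, $D$ denotes an object of $\cS$. Let $L\in\lp\rR(\cS)$. Given an exact sequence
$0\to L'\xrightarrow{i}E\to L\to0$, choose a monomorphism $u\colon\rS L'\to D$. Its transpose
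$L'\to\rR D$ extends along $i$, so $u$ factors through $\rS i$, and $\rS i$ is monic. As $\rS$ is
right exact, $L$ is $\rS$-acyclic.

Given an exact sequence $0\to D\to X\xrightarrow{p}\rS L\to0$, the map $\rR p$ is epic with kernel
$\rR D$. So the unit $L\to\rR\rS L$ lifts to a map $L\to\rR X$, whose transpose is a section of $p$.
Thus $\rS L\in\lp\cS$.

Conversely, let $L$ belong to the right-hand side, and let $0\to\rR D\xrightarrow{i}E\to L\to0$ be
exact. Then $\rS i$ is monic with cokernel $\rS L$. So the counit $\rS\rR D\to D$ extends to a map
$\rS E\to D$, whose transpose is a retraction of $i$.
\end{proof}

\subsection{Proof of Theorem \ref{four}}
{\bf The four pairs.} Let $\cS$ be a class such that every object of $\cA$ embeds into one in $\cS$.
Apply Lemma \ref{key} to $(\rU,\rH)$. As $\rU$ is exact and $\rU\rH=\mathrm{Id}\oplus\rG$, we get
\begin{equation}\label{eH}
\lp\rH(\cS)=\rU^{-1}(\lp\cS)\qquad\text{if the objects of $\cS$ are $\rG$-acyclic.}
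\end{equation}

Next suppose $\rF^2=0$. Then $L$ is $\rC$-acyclic if and only if $\mu_L$ is monic. Indeed, for an
exact sequence $0\to L'\to E\to L\to0$, the Snake Lemma applied to the three structure maps gives an
exact sequence $\Ker\mu_L\to\rC L'\to\rC E$; conversely, $\rC$ sends the first map of \eqref{std} to
$-\mu_L$. As $\rZ$ is exact, Lemma \ref{key} for $(\rC,\rZ)$ now reads
\begin{equation}\label{eZ}
\lp\rZ(\cS)=\Delta(\lp\cS)\qquad\text{if }\rF^2=0.
\end{equation}

Dually, if every object of $\cA$ is a quotient of one in $\cS$, then
\begin{align}
\rT(\cS)^\perp&=\rU^{-1}(\cS^\perp)&&\text{if the objects of $\cS$ are $\rF$-acyclic},\label{eT}\\
\rZ(\cS)^\perp&=\nabla(\cS^\perp)&&\text{if }\rF^2=0.\label{eN}
\end{align}
Taking $\cS=\cD$ in \eqref{eH}, \eqref{eZ} and $\cS=\cC$ in \eqref{eT}, \eqref{eN} gives the four
cotorsion pairs.

\vskip5pt

{\bf Heredity.} Since $\rU$ and $\rZ$ are exact and $\rU\rZ=\mathrm{Id}$, the class $\rU^{-1}(\cC)$
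is closed under kernels of epimorphisms if and only if $\cC$ is. This settles $(1')$. In case $(2)$,
with $\rF$ exact, $\Mon$ is closed under subobjects, the functors $\rC\colon\Mon\to\cA$ and
$\rT\colon\cA\to\Mon$ preserve short exact sequences, and $\rC\rT=\mathrm{Id}$. So the same argument
applies to $\Delta(\cC)$. The other two cases are dual.

\vskip5pt

{\bf The inclusions.} From $\rZ(\cD)\subseteq\rU^{-1}(\cD)$ and \eqref{eZ} we get
\begin{equation}\label{incl}
\lp\rU^{-1}(\cD)\subseteq\Delta(\cC).
\end{equation}
Under (Tor), taking right orthogonals gives $\Delta(\cC)^\perp\subseteq\rU^{-1}(\cD)$, by $(1)$. The
other inclusion is dual. \hfill$\square$

\section{\bf Identifications}

\subsection{The four pairs can differ}
The following is [ZCR, Example 4.3], read as a quiver algebra over an arbitrary field $k$.

\begin{exm}
Let $A=B=k(1\to2)$ and $M=N=Ae_2\otimes_ke_1A$. Then $\rF$ and $\rG$ are exact, $\rF^2=0$, and
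$\Lambda$ is the path algebra of the quiver with arrows $1\to2$, $1'\to2'$, $1\to2'$, $1'\to2$. Let
$L$ be the representation with $k$ at each vertex and identity maps. Then $L\in\Mon\cap\Epi$, and
$\rU L$ is projective and injective. The Euler form gives $\dim\Ext^1(L,L)=\dim\Hom(L,L)=1$.

For $(\cC,\cD)=(\cA,\cI)$, the class $\nabla(\cD)=\rH(\cI)$ consists of injectives (Theorem
\ref{ident}), and so
\[
\lp\rU^{-1}(\cD)\subsetneq\Delta(\cC)\subsetneq\cM=\rU^{-1}(\cC)=\lp\nabla(\cD).
\]
The two strict inclusions are witnessed by $L$ and by the simple module at the vertex $1$. For
$(\cC,\cD)=(\cP,\cA)$, the module $L$ lies in $\rU^{-1}(\cC)$ but not in $\lp\nabla(\cD)$. Making one
of these choices on each factor of $\Lambda\times\Lambda$ yields four distinct cotorsion pairs.
\end{exm}

\subsection{Results on identification}

\begin{thm}\label{ident}
Suppose $\rF^2=0$.

$(1)$ \ Assume {\rm(Tor)}. If $\rF\cU\subseteq\cY$ or $\rF\cV\subseteq\cX$, then
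$\lp\rU^{-1}(\cD)=\Delta(\cC)$. If both inclusions hold, that is, $\rF\cC\subseteq\cD$, then this
class is $\rT(\cC)$.

$(1')$ \ Assume {\rm(Ext)}. If $\rG\cX\subseteq\cV$ or $\rG\cY\subseteq\cU$, then
$\rU^{-1}(\cC)^\perp=\nabla(\cD)$. If both inclusions hold, that is, $\rG\cD\subseteq\cC$, then this
class is $\rH(\cD)$.
\end{thm}

\begin{thm}\label{gor}
Let $\Lambda$ be an Artin algebra with $M\otimes_AN=0=N\otimes_BM$. Suppose that $A$, $B$ are
quasi-Frobenius, ${}_BM$, ${}_AN$ are projective, and $M_A$, $N_B$ are flat. Put
$\cW=\col{{}_A\cP}{{}_B\cP}=\col{{}_A\cI}{{}_B\cI}$.

\vskip3pt

$(1)$ \ $\Lambda$ is Gorenstein of self-injective dimension at most $1$, and
$\cW={}_\Lambda\cP^{\le1}={}_\Lambda\cP^{<\infty}={}_\Lambda\cI^{\le1}={}_\Lambda\cI^{<\infty}$.

$(2)$ \ $(\Mon,\cW)$ is a complete hereditary cotorsion pair, and
$\Mon=\lp({}_\Lambda\cP)={\rm GP}(\Lambda)$.

$(2')$ \ $(\cW,\Epi)$ is a complete hereditary cotorsion pair, and
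$\Epi=({}_\Lambda\cI)^\perp={\rm GI}(\Lambda)$.
\end{thm}

\subsection{Proof of Theorem \ref{ident}}
We prove $(1)$, using the splitting argument of [ZCR, Subsection 4.5]. By \eqref{eT} and
\eqref{incl},
\[
\rT(\cC)\subseteq\lp\rU^{-1}(\cD)\subseteq\Delta(\cC).
\]
Let $L\in\Delta(\cC)$, so that $0\to\rF L\xrightarrow{\mu}L\xrightarrow{p}X\to0$ is exact in $\cA$,
with $X\in\cC$. Since $\rF^2=0$, the map $\rF p$ is invertible. If $\rF\cC\subseteq\cD$, then
$\rF L\cong\rF X\in\cD$, and so $p$ has a section $s$. As $\rF s$ is invertible, the transpose
$(s,\ \mu\circ\rF s)\colon\rT X\to L$ is an isomorphism, and the three classes coincide.

Now assume only one inclusion, by symmetry $\rF\cU\subseteq\cY$. Use subscripts for the components
in the two factors of $\cA$. The sequence $0\to\rF L_1\xrightarrow{f}L_2\to X_2\to0$ still splits,
since $\rF L_1\cong\rF X_1\in\cY$ and $X_2\in\cV$. Write $L_2=\Img f\oplus X_2$. As $\rF$ kills
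$\Img f$ and $\Img g$, the subobject $(\Img g,\ X_2)$ of $L$ is stable under $\mu$ and isomorphic to
$\rT X_2$, and the quotient $(X_1,\ \Img f)$ is isomorphic to $\rT X_1$. Since $\lp\rU^{-1}(\cD)$ is
closed under extensions, it contains $L$. \hfill$\square$

\subsection{Proof of Theorem \ref{gor}}
Here $\rF^2=0$, both $\rF$ and $\rG$ are exact, and $\cP=\cI$ in $\cA$. These conditions are
self-dual. The functors $\rF$ and $\rT$ preserve projectives, as their right adjoints are exact.

\vskip3pt

$(1)$ \ Each projective object of $\cM$ is a summand of some $\rT P=P\oplus\rF P$ with $P\in\cP$, so
it lies in $\cW=\rU^{-1}(\cP)$. Hence, if $L\in{}_\Lambda\cP^{<\infty}$, then $\rU L$ has a finite
resolution by projective-injective objects, and $L\in\cW$. If $L\in\cW$, then \eqref{std} is a
projective resolution, because $\rZ\rF=\rT\rF$. So
$\cW={}_\Lambda\cP^{\le1}={}_\Lambda\cP^{<\infty}$, and dually
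$\cW={}_\Lambda\cI^{\le1}={}_\Lambda\cI^{<\infty}$. In particular
${}_\Lambda\Lambda\in{}_\Lambda\cI^{\le1}$. Flat modules over quasi-Frobenius rings are projective,
so the ring $\Lambda^{\rm op}$ satisfies the same hypotheses. Thus $\Lambda$ is Gorenstein.

\vskip3pt

$(2)$ \ By \eqref{eZ}, $\Mon=\lp\rZ(\cP)$. We claim that
\[
\lp\rZ(\cP)\subseteq\lp({}_\Lambda\cP)\subseteq\lp\cW\subseteq\lp\rZ(\cP).
\]
The first inclusion follows from the exact sequences $0\to\rZ\rF P\to\rT P\to\rZ P\to0$. For the
second, each $W\in\cW$ has a projective resolution $0\to Q_1\to Q_0\to W\to0$, and
$\Ext^2(-,Q_1)=0$ by $(1)$. The third holds since $\rZ(\cP)\subseteq\cW$. So all these classes are
equal. Dually, $\Epi=({}_\Lambda\cI)^\perp=\cW^\perp$. Now $(2)$ and $(2')$ follow from $(1)$ and
Subsection 2.6. \hfill$\square$

\section{\bf Completeness}

\subsection{Results on completeness}
The next statement does not require $\rF^2=0$. It is a case of [CQY, Theorem B(2)] and its dual; for
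hereditary pairs it is due to Hu [Hu, Theorem 3.13]. We include the short proof.

\begin{thm}\label{complete}
Let $(\cC,\cD)$ be complete.

$(1)$ \ If {\rm(Tor)} holds and $\rF\cC\subseteq\cD$, then $(\lp\rU^{-1}(\cD),\ \rU^{-1}(\cD))$ is
complete.

$(1')$ \ If {\rm(Ext)} holds and $\rG\cD\subseteq\cC$, then $(\rU^{-1}(\cC),\ \rU^{-1}(\cC)^\perp)$
is complete.
\end{thm}

For $(\cU,\cX)=({}_A\cP,A\Mod)$, the hypotheses of $(1)$ hold once $N_B$ is flat and
$M\otimes_A{}_A\cP\subseteq\cY$. For $(\cU,\cX)=(A\Mod,{}_A\cI)$, those of $(1')$ hold once ${}_BM$
is projective and $\Hom_A(N,{}_A\cI)\subseteq\cV$. Together with Theorems \ref{four} and
\ref{ident}, this gives [ZCR, Theorems 1.5 and 5.2]. Interchanging $A$ and $B$ gives
[ZCR, Theorem 5.4].

\subsection{Proof of Theorem \ref{complete}}
We prove $(1)$. For $L\in\cM$, choose an exact sequence $0\to D\to X\xrightarrow{p}\rU L\to0$ with
$X\in\cC$ and $D\in\cD$. The transpose $q=(p,\ \mu\circ\rF p)\colon\rT X\to L$ is epic, and
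$\rT X\in\lp\rU^{-1}(\cD)$ by \eqref{eT}. In $\cA$, the kernel of $q$ is the pullback of $p$ along
$-\mu\circ\rF p$, so there is an exact sequence
\[
0\longrightarrow D\longrightarrow\rU(\Ker q)\longrightarrow\rF X\longrightarrow0 .
\]
Both ends lie in $\cD$. Hence $\Ker q\in\rU^{-1}(\cD)$. \hfill$\square$

\section{\bf Abelian model structures}

\subsection{Lifting Hovey triples}
Let $(\cC,\cF,\cW)$ be the product of Hovey triples in $A\Mod$ and $B\Mod$. It is a Hovey triple in
$\cA$, which is hereditary, or cofibrantly generated, when both factors are.

\begin{thm}\label{hovey}
Suppose $\rF^2=0$.

$(1)$ \ If the objects of $\cC$ are $\rF$-acyclic and $\rF\cC\subseteq\cF\cap\cW$, then
$(\rT(\cC),\ \rU^{-1}(\cF),\ \rU^{-1}(\cW))$ is a Hovey triple.

$(1')$ \ If the objects of $\cF$ are $\rG$-acyclic and $\rG\cF\subseteq\cC\cap\cW$, then
$(\rU^{-1}(\cC),\ \rH(\cF),\ \rU^{-1}(\cW))$ is a Hovey triple.

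\vskip3pt

\noindent If $(\cC,\cF,\cW)$ is cofibrantly generated, or hereditary, then so is the new triple. In
the hereditary case, $\rT$ in $(1)$ and $\rH$ in $(1')$ induce triangle equivalences
$\Ho(A)\times\Ho(B)\simeq\Ho(\Lambda)$.
\end{thm}

\subsection{Proof of Theorem \ref{hovey}}
Except for cofibrant generation, it suffices by duality to treat $(1)$.

\vskip3pt

{\bf The triple.} Theorems \ref{four}, \ref{ident} and \ref{complete} apply to both cotorsion pairs
of $(\cC,\cF,\cW)$. They give complete cotorsion pairs
\[
(\rT(\cC\cap\cW),\ \rU^{-1}(\cF))\qquad\text{and}\qquad(\rT(\cC),\ \rU^{-1}(\cF\cap\cW)),
\]
which are hereditary if the given ones are. For $X\in\cC$ we have $\rU\rT X=X\oplus\rF X$ with
$\rF X\in\cF\cap\cW$. Therefore
\begin{equation}\label{cap}
\rT(\cC)\cap\rU^{-1}(\cW)=\rT(\cC\cap\cW),\qquad\rT(\cC)\cap\rU^{-1}(\cF)=\rT(\cC\cap\cF).
\end{equation}
As $\rU^{-1}(\cW)$ is thick, we obtain a Hovey triple. Its core is $\rT(\omega)$, where
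$\omega=\cC\cap\cF\cap\cW$.

\vskip5pt

{\bf The homotopy category.} Assume heredity. The functor $\rT$ preserves short exact sequences in
$\cC\cap\cF$ and sends $\omega$ to $\rT(\omega)$. By \eqref{cap} and Subsection 2.5, it induces a
triangle functor between the homotopy categories,
\[
(\cC\cap\cF)/\omega\longrightarrow\rT(\cC\cap\cF)/\rT(\omega).
\]
This functor is dense, and it is faithful because $\rC\rT=\mathrm{Id}$. To see that it is full, take
$X,X'\in\cC\cap\cF$ and a map $\alpha\colon\rT X\to\rT X'$, with transpose
$\col{a}{h}\colon X\to X'\oplus\rF X'$. Choose an exact sequence $0\to D\to W\to\rF X'\to0$ with
$W\in\cC$ and $D\in\cF\cap\cW$. Then $W\in\omega$, since $\rF X'\in\cF\cap\cW$; and $h$ factors
through $W$, since $\Ext^1(X,D)=0$. So $\alpha-\rT a$, which is the transpose of $\col{0}{h}$,
factors through $\rT W$.

\vskip5pt

{\bf Cofibrant generation.} Let $\cD$ be $\cF$ or $\cF\cap\cW$, and suppose $\cD=\cS^\perp$ for a set
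$\cS$. We may assume $(A,B)\in\cS$. Let $\cS'\subseteq\cC$ be the class of all direct sums of objects
of $\cS$. Every object of $\cA$ is a quotient of one in $\cS'$, and $\rT$, $\rZ$ preserve direct sums.
So \eqref{eT} and \eqref{eN}, applied to $\cS'$, give
\[
\rU^{-1}(\cD)=\rT(\cS)^\perp\ \text{ in case }(1),\qquad
\rH(\cD)=\nabla(\cD)=\rZ(\cS)^\perp\ \text{ in case }(1').
\]
These are the right halves of the cotorsion pairs of the new triple. \hfill$\square$

\subsection{Hovey triples from one corner}
As in [ZCR], a complete cotorsion pair $(\cC,\cD)$ is {\it generalized projective} if $\cD$ is thick
and $\cC\cap\cD=\cP$, and {\it generalized injective} if $\cC$ is thick and $\cC\cap\cD=\cI$. Such
pairs are hereditary.

\begin{cor}\label{special}
Suppose that $M\otimes_AN=0=N\otimes_BM$, that $N_B$ is flat and that ${}_BM$ is projective. Let
$(\cV,\cY,\cW)$ be a Hovey triple in $B\Mod$.

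\vskip3pt

$(1)$ \ If $M\otimes_A{}_A\cP\subseteq\cY\cap\cW$, then
$(\rT_A({}_A\cP)\oplus\rT_B(\cV),\ \col{A\Mod}{\cY},\ \col{A\Mod}{\cW})$ is a Hovey triple. The
inclusion is automatic if $(\cV,\cY,\cW)$ is the Gillespie--Hovey triple of two generalized
projective cotorsion pairs, and then the new triple is also of this kind.

\vskip3pt

$(1')$ \ If $\Hom_A(N,{}_A\cI)\subseteq\cV\cap\cW$, then
$(\col{A\Mod}{\cV},\ \rH_A({}_A\cI)\oplus\rH_B(\cY),\ \col{A\Mod}{\cW})$ is a Hovey triple. The
inclusion is automatic if $(\cV,\cY,\cW)$ is the Gillespie--Hovey triple of two generalized
injective cotorsion pairs, and then the new triple is also of this kind.

\vskip3pt

\noindent If $(\cV,\cY,\cW)$ is hereditary, then so is the new triple, and $\Ho(\Lambda)\simeq\Ho(B)$.
\end{cor}

\begin{proof}
Apply Theorem \ref{hovey}$(1)$ with the hereditary Hovey triple $({}_A\cP,A\Mod,A\Mod)$, whose
homotopy category is zero. In the generalized projective case,
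$M\otimes_A{}_A\cP\subseteq{}_B\cP=\cV\cap\cY\cap\cW$. The right halves of the two new cotorsion
pairs are preimages of thick classes under $\rU$, hence thick. The new core is
$\rT({}_A\cP\times{}_B\cP)$, which equals ${}_\Lambda\cP$ by Theorem \ref{ident} for
$(\cC,\cD)=(\cP,\cA)$. So both new pairs are generalized projective. By Subsection 2.5 they are
compatible, and the new triple is their Gillespie--Hovey triple. Part $(1')$ is dual, with the triple
$(A\Mod,{}_A\cI,A\Mod)$.
\end{proof}

This proves [ZCR, Theorems 1.7 and 1.8]. Taking $\cY=B\Mod$ in $(1)$ and $\cV=B\Mod$ in $(1')$ gives
[ZCR, Corollary 1.9], and interchanging $A$ and $B$ gives [ZCR, Theorems 7.5 and 7.10].

\end{document}
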